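\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}{Definition}
\newcommand{\eps}{\varepsilon}

\title{Optimal Decompositions of Cliques into $k$-Star-Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F_k(n)$ be the least number of forests, each made of at most $k$ disjoint stars, that partition the edges of $K_n$. Pach, Saghafian and Schnider asked for this number and found it for $k=2$. Nie, Ren and Wu found it for one residue class of $n$ for each $k\ge3$. We determine $F_k(n)$ for all $k$ and $n$. If $n>2k$, it equals $\max\{\lceil5n/9\rceil,\lfloor n/2\rfloor+2\}$ for $k=3$ and $\lfloor n/2\rfloor+2$ for $k\ge4$. We also show that on suitable point sets the forests can be drawn with straight edges and no crossings, using no extra forest for $k\ge4$ and at most one for $k=3$.
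\end{abstract}

\section{Introduction}
A \emph{decomposition} of a graph is a partition of its edges into subgraphs. Splitting $K_n$ into stars takes $n-1$ parts, but about half as many suffice once a part may be a \emph{star-forest}, that is, a union of vertex-disjoint stars. For $n\ge4$ the exact number is $\lceil n/2\rceil+1$, by a theorem of Akiyama and Kano~\cite{AK}.

Write $S(v;L)$ for the star with center $v$ and leaves $L$. On vertices $a_1,b_1,\dots,a_t,b_t$, an optimal decomposition consists of the matching $\{a_ib_i:1\le i\le t\}$ and the $t$ forests
\begin{equation}\label{eq:bds}
S(a_i;a_{i+1},\dots,a_t,b_1,\dots,b_{i-1})\cup S(b_i;b_{i+1},\dots,b_t,a_1,\dots,a_{i-1}).
\end{equation}
Anti\'c, Gli\v{s}i\'c and Milivoj\v{c}evi\'c~\cite{AGM} call this a \emph{broken double star} decomposition. They proved that every optimal decomposition of $K_{2t}$ has a perfect matching among its parts.

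It is therefore natural to restrict the number of components. A \emph{$k$-star-forest} is a star-forest with at most $k$ stars, and $F_k(n)$ denotes the smallest size of a decomposition of $K_n$ into $k$-star-forests. Pach, Saghafian and Schnider~\cite[Problem 3]{PSS} asked for $F_k(n)$ for all $k$ and $n$. It is $n-1$ if $k=1$ or $n\le3$, and by the above it is $\lceil n/2\rceil+1$ if $4\le n\le2k$. They settled the case $k=2$.

\begin{thm}[\cite{PSS}]
If $n\ge4$, then $F_2(n)=\lceil3n/4\rceil$.
\end{thm}

They also conjectured that $F_k(n)\ge(k+1)n/(2k)$. Nie, Ren and Wu refuted this with the following values.

\begin{thm}[\cite{NRW}]
If $27\mid n$, then $F_3(n)=5n/9$. If $k\ge4$, $n>2k$ and $n\equiv4\pmod{12}$, then $F_k(n)=n/2+2$.
\end{thm}

We settle all remaining cases, and so solve the problem completely.

\begin{thm}\label{thm:3}
For every $n\ge7$,
\[
F_3(n)=\max\left\{\left\lceil\frac{5n}9\right\rceil,\ \left\lfloor\frac n2\right\rfloor+2\right\}.
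\]
In particular, $F_3(n)=\lceil5n/9\rceil$ for every $n\ge19$.
\end{thm}

\begin{thm}\label{thm:4}
For every $k\ge4$ and every $n>2k$, $F_k(n)=\lfloor n/2\rfloor+2$.
\end{thm}

The lower bounds follow from \cite{AK,AGM,NRW}, and we include short proofs. The upper bounds are new. Our main tool, Theorem~\ref{thm:sparse}, produces a decomposition from any graph satisfying Laman's sparsity condition. It also classifies the possible arrangements of centers in decompositions into exactly $5n/9$ $3$-star-forests (Theorem~\ref{thm:equality}).

The problem in~\cite{PSS} arose from geometry. Draw $K_n$ with straight edges on points in general position, and call a subgraph \emph{plane} if no two of its edges cross. Let $P_k(n)$ be the least size of a decomposition into plane $k$-star-forests, minimized over all such drawings. Clearly $P_k(n)\ge F_k(n)$. The weaker conjecture $P_k(n)\ge(k+1)n/(2k)$, recorded at the end of~\cite{AGM}, is not decided by~\cite{NRW}. It too fails for every $k\ge3$.

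\begin{thm}\label{thm:plane}
Let $n\ge4$. Then $P_k(n)=F_k(n)$ for all $k\ge4$, and
\[
P_3(n)\le\lceil5n/9\rceil+1\le F_3(n)+1.
\]
\end{thm}

We do not know whether $P_3(n)=F_3(n)$ always holds.

Section~\ref{sec:root} develops the general tools. Theorems~\ref{thm:3}, \ref{thm:4} and~\ref{thm:plane} are proved in Sections~\ref{sec:3}, \ref{sec:4} and~\ref{sec:plane}, respectively.

\section{Root-hypergraphs}\label{sec:root}
Every star comes with a designated center, and we allow stars without leaves. Deleting a vertex from a $k$-star-forest and discarding isolated vertices leaves a $k$-star-forest. Hence $F_k(n)$ and $P_k(n)$ are nondecreasing in $n$. The next notion is taken from~\cite{NRW} and is implicit in~\cite{PSS}.

\begin{defi}
The \textbf{root-hypergraph} of a decomposition $(S_i)_{i\in I}$ of $K_n$ into star-forests has vertex set $V(K_n)$ and, for each $i\in I$, a hyperedge consisting of the centers of $S_i$.
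\end{defi}

We describe a hypergraph with hyperedges indexed by $I$ through the sets
\[
C(v)=\{i\in I:\text{hyperedge $i$ contains $v$}\}.
\]
The \emph{degree} of $v$ is $|C(v)|$, and we put $C(U)=\bigcup_{v\in U}C(v)$. A \emph{slot} is a pair $(v,i)$ with $i\in I\setminus C(v)$. An edge $uv$ of $K_n$ \emph{fits} the slot $(v,i)$ if $i\in C(u)$.

\begin{prop}\label{prop:slots}
A hypergraph on $V(K_n)$ is the root-hypergraph of a decomposition of $K_n$ if and only if the edges of $K_n$ can be assigned to distinct slots that they fit.
\end{prop}

\begin{proof}
Given a decomposition, assign an edge of $S_i$ with leaf $v$ to $(v,i)$. Conversely, let $S_i$ consist of the edges assigned to slots $(v,i)$. Each of them has exactly one end in hyperedge $i$, and every vertex outside this hyperedge lies on at most one of them. So $S_i$ is a star-forest with the prescribed centers.
\end{proof}

Choosing the centers first and then finding the leaves by a matching argument is a known approach to star arboricity; see~\cite{AMR}.

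\subsection{Lower bounds}
The first three parts of the following lemma are essentially in~\cite[Section 2]{NRW}.

\begin{lem}\label{lem:basic}
The root-hypergraph of a decomposition of $K_n$ into $m$ star-forests has the following properties.
\begin{itemize}
\item[(1)] If $m\le n-2$, then no $C(v)$ is empty.
\item[(2)] The sets $C(v)$ are distinct.
\item[(3)] For $i\ne j$, the sets $\{i\}$, $\{j\}$, $\{i,j\}$ do not all occur among the $C(v)$.
\item[(4)] Every vertex set $U$ satisfies $\binom{|U|}2\le\sum_{v\in U}\bigl(|C(U)|-|C(v)|\bigr)$.
\end{itemize}
\end{lem}

\begin{proof}
If $C(v)=\emptyset$, the $n-1$ edges at $v$ fit only the $m$ slots $(v,i)$. This gives (1). Edges inside $U$ fit only slots $(v,i)$ with $v\in U$ and $i\in C(U)\setminus C(v)$, which gives (4). Two vertices violating (2) would give $1\le0$ in (4), and three vertices violating (3) would give $3\le2$.
\end{proof}

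Call hyperedge $i$ \emph{marked} if $C(v)=\{i\}$ for some $v$. By (2), there are as many marked hyperedges as vertices of degree 1. By (3), every vertex of degree 2 lies in an unmarked hyperedge.

\begin{prop}[\cite{AK,AGM}]\label{prop:half}
Let $n\ge4$. Then $F_k(n)\ge\lceil n/2\rceil+1$. If $k\ge3$ and $n>2k$, then $F_k(n)\ge\lfloor n/2\rfloor+2$.
\end{prop}

\begin{proof}
Take a decomposition into $m$ $k$-star-forests. Both bounds are at most $n-1$, so we may assume $m\le n-2$. It suffices to show that $n\le2m-2$, with equality only if $n\le2k$.

Let $s\le m<n$ be the number of vertices of degree 1. By Lemma~\ref{lem:basic}(1) and (4),
\begin{equation}\label{eq:count}
2n-s\le\sum_v|C(v)|\le nm-\binom n2.
\end{equation}
Thus $n\le2m-3+2s/n<2m-1$.

Suppose that $n=2m-2$. Then $m\ge4$ and the right side of \eqref{eq:count} is $3m-3$, so $s\ge m-1$. If $s=m$, no vertex has degree 2, and the degree sum is at least $m+3(m-2)>3m-3$, which is impossible. Hence $s=m-1$ and equality holds throughout \eqref{eq:count}. The other $m-1$ vertices then have degree 2, and all of them lie in the unique unmarked hyperedge. Therefore $k\ge m-1=n/2$.
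\end{proof}

\subsection{Root-hypergraphs from sparse graphs}
A loopless multigraph is \emph{sparse} if every nonempty set of edges with $\nu$ endpoints in total has at most $2\nu-3$ members. This is Laman's condition from rigidity theory~\cite{Laman}.

\begin{defi}
Let $G$ be a loopless multigraph and let $R\subseteq E(G)$. The hypergraph $H(G,R)$ has hyperedges indexed by $I=V(G)\sqcup R$. Its vertex set $V$ is a disjoint union of sets $V_e$, one for each edge $e=xy$ of $G$.
\begin{itemize}
\item If $e\notin R$, then $V_e=\{v_e\}$, with $C(v_e)=\{x,y\}$.
\item If $e\in R$, then $V_e=\{v_e,v_{e,x},v_{e,y}\}$, with
\[
C(v_e)=\{e\},\qquad C(v_{e,x})=\{e,x\},\qquad C(v_{e,y})=\{e,y\}.
\]
\end{itemize}
\end{defi}

Thus $H(G,R)$ has $|E(G)|+2|R|$ vertices and $|V(G)|+|R|$ hyperedges. The hyperedge indexed by $x\in V(G)$ has size $\deg_G(x)$, and those indexed by $R$ have size 3.

\begin{thm}\label{thm:sparse}
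$H(G,R)$ is the root-hypergraph of a decomposition of the complete graph on $V$ if and only if $G$ is sparse.
\end{thm}

\begin{proof}
Suppose first that the decomposition exists. Take $\mu\ge1$ edges of $G$ with $\nu$ endpoints, and suppose that $r$ of these edges lie in $R$. The union $U$ of their sets $V_e$ has $|U|=\mu+2r$ and $|C(U)|=\nu+r$. Lemma~\ref{lem:basic}(4) gives $\binom{|U|}2\le|U|(\nu+r-2)+r$, that is,
\[
\mu\le2\nu-3+\frac{2r}{\mu+2r}<2\nu-2.
\]
So $G$ is sparse.

Now suppose that $G$ is sparse. We assign the edges to slots in four steps.

\emph{Step 1.} Fix an edge $e=xy$ of $G$. We claim that every edge $f\ne e$ can choose an endpoint $h_e(f)\notin\{x,y\}$ so that no vertex is chosen more than twice. (This is a standard fact behind the pebble game; see~\cite{LS}.) Let $F\subseteq E(G)\setminus\{e\}$ have $d$ endpoints outside $\{x,y\}$. Sparsity, applied to $F\cup\{e\}$, gives $|F|+1\le2(d+2)-3$, so $|F|\le2d$. The claim follows from Hall's theorem, with two copies of each vertex.

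\emph{Step 2.} Define a map $\varphi_e:V\setminus V_e\to I\setminus C(V_e)$ as follows. For $f\ne e$, write $f=zw$ with $z=h_e(f)$. If $f\notin R$, put $\varphi_e(v_f)=z$. If $f\in R$, put
\[
\varphi_e(v_{f,z})=z,\qquad\varphi_e(v_f)=\varphi_e(v_{f,w})=f.
\]
Then $\varphi_e(u)\in C(u)$ for all $u$, and $\varphi_e$ takes each value at most twice.

\emph{Step 3.} Let $v\in V_e$ and $u\in V_f$ with $e\ne f$. The edge $uv$ fits the two distinct slots
\[
(v,\varphi_e(u))\quad\text{and}\quad(u,\varphi_f(v)),
\]
which we call its \emph{candidates}. By Step 2, each slot is a candidate of at most two edges. Any $\ell$ such edges therefore have at least $\ell$ candidates between them. By Hall's theorem, all these edges can be assigned to distinct candidates.

\emph{Step 4.} It remains to treat the triangle on $V_e$ for each $e=xy\in R$. Assign $v_ev_{e,x}$ to $(v_e,x)$, assign $v_ev_{e,y}$ to $(v_e,y)$, and assign $v_{e,x}v_{e,y}$ to $(v_{e,x},y)$. None of these slots is a candidate, because $\varphi_e$ avoids $x$ and $y$. Proposition~\ref{prop:slots} completes the proof.
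\end{proof}

\section{Decomposition into 3-star-forests}\label{sec:3}
Here we prove Theorem~\ref{thm:3}, and then describe when the bound $5n/9$ is met exactly.

\subsection{Lower bounds}
In view of Proposition~\ref{prop:half}, we need only the bound $F_3(n)\ge5n/9$ of~\cite{NRW}, which we rederive for $n\ge4$. Take a decomposition into $m$ $3$-star-forests, where we may assume $m\le n-2$. Let $s$, $p$ and $q$ count the vertices of degree 1, degree 2 and degree at least 3, so that $n=s+p+q$. Counting all incidences, and then those between vertices of degree 2 and unmarked hyperedges, gives
\begin{equation}\label{eq:two}
s+2p+3q\le3m,\qquad p\le3(m-s).
\end{equation}
Twice the first inequality plus the second is
\begin{equation}\label{eq:59}
5n+q\le9m.
\end{equation}

\subsection{The construction}
\begin{lem}\label{lem:cubic}
A loopless cubic multigraph is sparse if and only if it is simple and has no component isomorphic to $K_4$.
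\end{lem}

\begin{proof}
Neither a double edge nor $K_4$ is sparse. Without them, sets of $2,3,4$ vertices span at most $1,3,5$ edges, respectively. A set of $\nu\ge5$ vertices spans at most $\lfloor3\nu/2\rfloor\le2\nu-3$ edges.
\end{proof}

Let $n\ge7$ and $m=\max\{\lceil5n/9\rceil,\lfloor n/2\rfloor+2\}$. Then $m\ge5$, $n\le2m-3$ and $n\le\lfloor9m/5\rfloor=2m-\lceil m/5\rceil$. In other words,
\[
n\le2m-t,\qquad\text{where }t=\max\{3,\lceil m/5\rceil\}.
\]
By monotonicity, it suffices to decompose $K_{2m-t}$ into $m$ $3$-star-forests.

If $m=5$, let $G$ be a triangle and let $R$ consist of two of its edges. If $m\ge6$, then $2t\le m\le5t$. In this case let $G$ be the prism formed by two $t$-cycles with corresponding vertices joined, and let $R$ consist of any $m-2t$ of its $3t$ edges. The triangle is sparse, and so is the prism by Lemma~\ref{lem:cubic}.

In both cases $H(G,R)$ has $2m-t$ vertices and $m$ hyperedges, each of size at most 3. Theorem~\ref{thm:sparse} provides the decomposition, and Theorem~\ref{thm:3} follows. For its last assertion, note that $5n/9>n/2+1$ when $n\ge19$.\qed

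\subsection{The case of equality}
\begin{thm}\label{thm:equality}
Let $n$ be a positive multiple of $9$. The root-hypergraphs of decompositions of $K_n$ into $5n/9$ $3$-star-forests are, up to isomorphism, exactly the hypergraphs $H(G,E(G))$, where $G$ is a simple cubic graph on $2n/9$ vertices with no component isomorphic to $K_4$.
\end{thm}

\begin{proof}
All these hypergraphs occur, by Theorem~\ref{thm:sparse} and Lemma~\ref{lem:cubic}.

Conversely, if $m=5n/9$, then \eqref{eq:59} forces $q=0$ and equality in both parts of \eqref{eq:two}. So every hyperedge has size 3, and every vertex of degree 2 lies in one marked and one unmarked hyperedge. A marked hyperedge has one vertex of degree 1. Its other two vertices lie in different unmarked hyperedges, by Lemma~\ref{lem:basic}(2). Regard it as an edge joining these two.

This defines a loopless cubic multigraph $G$ on the unmarked hyperedges, and the root-hypergraph is $H(G,E(G))$. Thus $G$ has $n/3$ edges and $2n/9$ vertices. It is sparse by Theorem~\ref{thm:sparse}, and Lemma~\ref{lem:cubic} applies.
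\end{proof}

The decomposition of $K_{27}$ in~\cite{NRW} corresponds to $G=K_{3,3}$.

\section{Decomposition into 4-star-forests}\label{sec:4}
By Proposition~\ref{prop:half} and monotonicity, Theorem~\ref{thm:4} follows once we decompose $K_{2m-3}$ into $m$ $4$-star-forests for every $m\ge4$. One can apply Theorem~\ref{thm:sparse} to the square of a path, with $R=\emptyset$. We give the forests explicitly instead, since they are needed in Section~\ref{sec:plane}.

Take the vertices $a_1,\dots,a_{m-1}$ and $b_2,\dots,b_{m-1}$. For $1\le i\le m$, let $S_i$ consist of the stars
\begin{equation}\label{eq:four}
\begin{aligned}
&S(a_i;b_i,a_{i+1},\dots,a_{m-1}),&\qquad&S(b_{i+1};b_{i+2},\dots,b_{m-1}),\\
&S(a_{i-1};b_2,\dots,b_{i-2}),&&S(b_{i-1};a_1,\dots,a_{i-2}).
\end{aligned}
\end{equation}
Leaves that do not exist are omitted, as are stars whose centers do not exist. The stars are vertex-disjoint, so $S_i$ is a $4$-star-forest. Every edge lies in exactly one forest:
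\begin{itemize}
\item for $p<q$, the edge $a_pa_q$ lies in $S_p$ and the edge $b_pb_q$ lies in $S_{p-1}$;
\item the edge $a_pb_p$ lies in $S_p$;
\item for $p\ne q$, the edge $a_pb_q$ lies in $S_{\max\{p,q\}+1}$.
\end{itemize}
This proves Theorem~\ref{thm:4}.\qed

\section{Decomposition into plane star-forests}\label{sec:plane}
To prove Theorem~\ref{thm:plane}, we use a signed variant of the staircase point set of~\cite{AGM}.

\subsection{The point set}
Suppose that the vertices of $K_n$ are linearly ordered, are partitioned into classes $A$ and $B$, and each carry a sign $+$ or $-$. Say that $u$ is \emph{beyond} $w$ if $u>w$ and the two have the same sign. Say that $w$ \emph{separates} two other vertices if exactly one of them is beyond $w$. An edge is \emph{mixed} if it joins $A$ to $B$.

\begin{lem}\label{lem:points}
The vertices can be placed in general position so that two edges cross only in the following situations, where $a,a'\in A$ and $b,b',b''\in B$.
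\begin{itemize}
\item[(1)] Both edges lie inside $A$.
\item[(2)] Both edges lie inside $B$, and neither precedes the other entirely.
\item[(3)] They are $bb''$ and $b'a$, where $b<b'<b''$ and $b'$ separates $b$ and $a$.
\item[(4)] They are $ba$ and $b'a'$, where $b<b'$ and $a$ separates $b$ and $a'$.
\end{itemize}
\end{lem}

\begin{proof}
If $w$ is the $p$th vertex, put $\sigma(w)=\pm p$ according to its sign. Then $w$ separates $u$ and $u'$ exactly when $\sigma(w)$ lies between $\sigma(u)$ and $\sigma(u')$.

Take a closed disc $D$ with center $(1,0)$ and radius slightly less than 1, so that its interior meets every line through the origin with slope in $[-n,n]$. Place each $a\in A$ at the point of $D$ nearest to the origin on the line of slope $\sigma(a)$. If $B=\{b_1<b_2<\cdots\}$, place $b_i$ at
\[
\sum_{j<i}\delta^j\bigl(1,\sigma(b_j)\bigr),
\]
where $\delta>0$ is small. The points of $B$ then appear in order from left to right, and all lie to the left of $D$. As $\delta\to0$, they tend to the origin, the slope of $ba$ tends to $\sigma(a)$, and the slope of $bb'$ tends to $\sigma(b)$ whenever $b<b'$. Everything below holds for sufficiently small $\delta$.

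The origin lies strictly on the outer side of the tangent to $D$ at each $a\in A$. So an edge with an end in $B$ meets $D$ at most in an endpoint, and crosses no edge inside $A$. If one edge inside $B$ entirely precedes another, there is a vertical line between them.

Consider $bb''$ and $b'a$ with $b<b''$. If $b'>b''$, there is again a vertical line between them. If $b'<b$, then $b$ and $b''$ lie on the same side of the line $b'a$. Suppose that $b<b'<b''$. The points $b'$ and $a$ lie on opposite sides of the line $bb''$ only if $\sigma(b')$ and $\sigma(a)$ are on the same side of $\sigma(b)$. The points $b$ and $b''$ lie on opposite sides of the line $b'a$ only if $\sigma(b)$ and $\sigma(b')$ are on the same side of $\sigma(a)$. A crossing therefore forces $\sigma(b')$ to be the middle one of the three values, which is (3).

Finally, consider disjoint edges $ba$ and $b'a'$ with $b<b'$. The points $b'$ and $a'$ lie on opposite sides of the line $ba$ only if $\sigma(a)$ is between $\sigma(b)$ and $\sigma(a')$, which is (4).

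A small perturbation gives general position and keeps disjoint segments disjoint.
\end{proof}

\subsection{The construction for $k\ge4$}
It suffices to draw the decompositions \eqref{eq:bds} and \eqref{eq:four} with every forest plane. In both, let $A$ consist of the $a_i$ and $B$ of the $b_i$, ordered by index with $a_i<b_i$. In each forest, the edges inside $A$ share an end, the edges inside $B$ share an end, and no mixed edge has its $B$-end between the ends of an edge inside $B$. So only situation (4) of Lemma~\ref{lem:points} needs attention.

For the broken double star, first drawn with plane forests in~\cite{AGM}, take all signs positive. If $p,q<i$, neither $b_q$ nor $a_p$ is beyond $a_i$, so the forests \eqref{eq:bds} are plane. If $i<j$, both $b_i$ and $a_j$ are beyond $a_i$, so the matching is plane.

For \eqref{eq:four}, give $a_i$ the sign of $(-1)^i$ and give $b_i$ the opposite sign. In the order of their $B$-ends, the mixed edges of $S_i$ are
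\[
b_qa_{i-1}\ \ (q\le i-2),\qquad b_{i-1}a_p\ \ (p\le i-2),\qquad b_ia_i.
\]
None of $b_q,a_p,a_i$ is beyond $a_{i-1}$, so edges of the first kind cross no others. The vertices $b_{i-1}$ and $a_i$ have the same sign and both follow $a_p$, so $a_p$ does not separate them. Hence $S_i$ is plane, and $P_k(n)=F_k(n)$ for $k\ge4$.

\subsection{The construction for $k=3$}
Let $t\ge1$. We first decompose $K_{9t+2}$ into $5t+2$ plane $3$-star-forests. The vertices, in order, are $u_0^+,u_0^-$ followed by the blocks
\[
z_j^+,\ z_j^-,\ u_j^+,\ x_j^+,\ u_j^-,\ x_j^-,\ v_j^+,\ v_j^-,\ y_j\qquad(j=1,\dots,t).
\]
Superscripts give the signs, and $y_j$ is positive. The vertices named $u$ or $v$ form $A$, and the others form $B$. We write $A_{<w}=\{a\in A:a<w\}$, and similarly for other inequalities and for $B$. Put
\[
Q_j=\{z_j^+,x_j^+\},\quad T_j=B_{<y_j}\setminus Q_j,\quad L_j^+=T_j\cup A_{>v_j^+},\quad L_j^-=Q_j.
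\]

For $0\le j\le t$ and $\eps\in\{+,-\}$, let $U_j^\eps$ consist of those of the stars
\begin{gather*}
S\bigl(u_j^\eps;A_{>u_j^\eps}\cup B_{<u_j^\eps}\bigr),\qquad
S\bigl(x_j^\eps;A_{<u_j^\eps}\cup(B_{>x_j^\eps}\cap B_{\le y_j})\bigr),\\
S\bigl(z_{j+1}^\eps;B_{>z_{j+1}^\eps}\bigr)
\end{gather*}
whose centers exist. For $1\le j\le t$, let $W_j^\eps$ consist of
\[
S\bigl(z_j^\eps;A_{<z_j^\eps}\bigr),\qquad
S\bigl(x_j^\eps;\{u_j^\eps\}\cup B_{>y_j}\bigr),\qquad
S\bigl(v_j^\eps;\{y_j\}\cup L_j^\eps\bigr),
\]
and let $Y_j$ consist of
\[
S\bigl(y_j;B_{>y_j}\cup A_{<v_j^+}\bigr),\qquad
S\bigl(v_j^+;Q_j\bigr),\qquad
S\bigl(v_j^-;T_j\cup A_{>v_j^-}\bigr).
\]
In each of these $5t+2$ forests the stars are vertex-disjoint.

To check that this is a decomposition, let an edge inside a class be \emph{owned} by its earlier end, and a mixed edge by its later end. The edge $y_jv_j^\eps$ appears only in $W_j^\eps$. Apart from these edges, the one or two stars centered at any vertex $w$ partition the edges owned by $w$.

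We now exclude the four situations of Lemma~\ref{lem:points}.
\begin{itemize}
\item[(1)] In every forest, the edges inside $A$ share an end.
\item[(2)] In $W_j^\eps$ and $Y_j$, the edges inside $B$ share an end. In $U_j^\eps$, those at $x_j^\eps$ entirely precede those at $z_{j+1}^\eps$.
\item[(3)] Edges $bb''$ and $b'a$ with $b<b'<b''$ occur together only in $W_j^\eps$. There $b=x_j^\eps$ and $a=v_j^\eps$, and either $b'=y_j$, or $\eps=+$ and $b'=x_j^-$. In both cases neither $b$ nor $a$ is beyond $b'$.
\item[(4)] Let $ba$ and $b'a'$ be disjoint mixed edges of one forest, with $b<b'$. In $U_j^\eps$ we must have $a=u_j^\eps$, and both $b$ and $a'$ precede it. In $Y_j$ or $W_j^\eps$, suppose first that $a\in\{v_j^+,v_j^-\}$. Then $b<v_j^+$ and $a'\le v_j^-$, so neither is beyond $a$. Otherwise the forest is $W_j^\eps$, with $b\in\{z_j^\eps,x_j^\eps\}$ and $a'\in\{u_j^\eps,v_j^\eps\}$. Now $b$ and $a'$ have the same sign and both follow $a$, so $a$ does not separate them.
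\end{itemize}
Thus all the forests are plane.

The four forests $U_0^\pm$ and $U_t^\pm$ have two centers each, and these eight centers are distinct. Deleting the centers of $i$ of these forests shows that
\[
P_3(9t+2-2i)\le5t+2-i\qquad(0\le i\le4).
\]
Given $n\ge4$, put $m=\lceil5n/9\rceil$ and write $m+1=5t+2-i$ with $t\ge1$ and $0\le i\le4$. Then
\[
n\le\frac{9m}5=9t+2-2i+\frac{i-1}5,
\]
so $n\le9t+2-2i$. Hence $P_3(n)\le m+1\le F_3(n)+1$, which completes the proof of Theorem~\ref{thm:plane}.\qed

\end{document}
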